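\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{rmrk}{Remark}[section]
\newenvironment{prf}[1][Proof]{\par\noindent{\em #1:}\ }{\hfill$\Box$\par\medskip}
\newcommand{\step}[1]{\par\smallskip{\bf Step #1}.\ }
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\bA}{\mathbf A}
\newcommand{\bL}{\mathbf L}
\newcommand{\bT}{\mathbf T}
\newcommand{\R}{\mathbb R}
\newcommand{\ol}{\overline}
\newcommand{\dert}{\frac{d}{dt}}
\newcommand{\lra}[2]{\langle #1,#2\rangle}
\newcommand{\HS}{{\rm HS}}

\begin{document}

\title{\bf Explicit Bounds for the Dimensions of the Global Attractor of the 3D Primitive Equations with Viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}
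\maketitle

\begin{abstract}
We prove that the 3D viscous Primitive Equations have a global attractor of finite dimension in $H^1$ for every heat source $Q$ in the dual of $H^1$, and that this condition on $Q$ is necessary. The Hausdorff and fractal dimensions are at most $\exp\big(C(1+\|Q\|_{(H^1)'})^{1/2}\big)$. Earlier results needed $Q\in L^2$ and gave no explicit dependence on $Q$. The main tool is an $H^1$ estimate for the velocity which is exponential in the $L^2$ norm instead of its square. We also construct smooth sources for which the dimensions grow at least linearly with $\|Q\|$. Whether a polynomial upper bound holds is left open.
\end{abstract}

\section{Introduction}

Let $D\subset\R^2$ be a bounded, connected, smooth domain and let $\Omega=D\times(-h,0)$, with points $(x,z)$. The top, bottom and side of $\Omega$ are $\Gamma_u$, $\Gamma_b$ and $\Gamma_s$, and $n$ is the outer normal of $\partial D$. The operators $\nabla$ and $\Delta$ act in $x$, and $\nabla_3=(\nabla,\partial_z)$. Put
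\[
I\phi=\int_{-h}^z\phi(x,\xi)\,d\xi,\qquad \ol\phi=\frac1h\int_{-h}^0\phi\,dz,\qquad w(v)=-I(\nabla\cdot v),
\]
\[
N(v,\phi)=(v\cdot\nabla)\phi+w(v)\phi_z,\qquad L_i=-\nu_i\Delta-\mu_i\partial_z^2\quad(\nu_i,\mu_i>0).
\]
The viscous Primitive Equations (PEs) for the horizontal velocity $v$, the temperature $\theta$ and the surface pressure $p(x,t)$ read
\begin{gather}
v_t+L_1v+N(v,v)+\nabla p-\nabla I\theta+fv^\perp=0,\qquad \nabla\cdot\ol v=0,\label{e:v}\\
\theta_t+L_2\theta+N(v,\theta)=Q.\label{e:t}
\end{gather}
Here $v^\perp=(-v_2,v_1)$, the Coriolis parameter $f$ belongs to $L^\infty(D)$, and the heat source $Q$ does not depend on time. We impose the boundary conditions of \cite{CT,J07,J15}, with a constant $\alpha\ge0$:
\begin{gather}
v_z|_{\Gamma_u\cup\Gamma_b}=0,\qquad v\cdot n|_{\Gamma_s}=0,\qquad \partial_nv\times n|_{\Gamma_s}=0,\label{e:bv}\\
(\theta_z+\alpha\theta)|_{\Gamma_u}=0,\qquad\theta_z|_{\Gamma_b}=0,\qquad\partial_n\theta|_{\Gamma_s}=0.\label{e:bt}
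\end{gather}
If $\alpha=0$, then $\dert\int\theta=\lra Q1$. In that case an attractor can exist only if $\lra Q1=0$ and the mean of $\theta$ is fixed, and we take this mean to be zero.

The mathematical study of the PEs goes back to Lions, Temam and Wang \cite{LTW1,LTW2}. Global strong solutions were obtained by Cao and Titi \cite{CT} and by Kobelkov \cite{Ko}; see \cite{KZ} for other boundary conditions. Ju \cite{J07} constructed the global attractor $\A$ for $Q\in L^2$. Its dimensions were shown to be finite by Chueshov \cite{Ch} in the periodic case for more regular $Q$, by Ju and Temam \cite{JT} for $\alpha=0$ and $Q,Q_z\in L^2$, and by Ju \cite{J15} for $\alpha\ge0$ and $Q\in L^2$. Related results on determining modes and on atmospheric models are in \cite{LTW1,Pe,YL,Zh}. As far as we know, none of these works bounds the dimensions for the system above by an explicit function of $Q$, or bounds them from below.

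A quantitative result has to start from good {\em a priori} estimates. Those of \cite{CT,J07} are towers of exponentials. Kashiwabara \cite{Ka} recently reduced them to a single exponential: in a horizontally periodic box, without temperature, he bounded the $H^1$ norm by a polynomial in the data times $\exp(C\|v(0)\|_2^2)$. The usual energy estimate gives $\|v\|_2\le C\|Q\|$ on $\A$, so a bound of that type would lead to $\exp(C\|Q\|^2)$.

Our main result, Theorem~\ref{t:main}, says that for {\em every} $Q\in(H^1(\Omega))'$ the attractor exists and its Hausdorff and fractal dimensions in $H^1$ satisfy
\begin{equation}\label{e:intro}
d_H(\A)\le d_F(\A)\le\exp\Big(C\big(1+\|Q\|_{(H^1)'}\big)^{1/2}\Big).
\end{equation}
This class of sources cannot be enlarged (Remark~\ref{r:nec}). It contains boundary heat fluxes, and so allows any prescribed surface temperature in $L^2(D)$ with no compatibility condition. In the other direction, Theorem~\ref{t:low} gives a smooth $Q_1$ such that $d_H(\A)\ge cr$ for $Q=rQ_1$ and large $r$. We do not close the gap between the two bounds. In particular, we can neither prove nor disprove a polynomial upper bound. Theorem~\ref{t:poly} shows that it would follow from a polynomial bound for $v$ in any $L^q$ with $q>2$.

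The exponent in \eqref{e:intro} comes from two separate gains. First, the balance of kinetic and potential energy gives $\|v\|_2^2\le C(1+\|Q\|)$ on $\A$; this kind of argument is known from horizontal convection \cite{PY}. Secondly, we replace $\exp(C\|v\|_2^2)$ by $\exp(C\|v\|_2)$. For this we truncate $|v|$ in the manner of De Giorgi (compare \cite{Va}), but with a cutoff which varies slowly in $\log|v|$. The vertical average of the resulting multiplier is almost solenoidal, so the pressure does little work on it. This is related to the stability of the Hodge decomposition found by Iwaniec and Sbordone \cite{IS}.

Section~\ref{s:pre} fixes the notation and recalls what we use. Section~\ref{s:v} proves the velocity estimate, and Section~\ref{s:a} constructs the attractor. The upper and lower bounds are proved in Sections~\ref{s:dim} and~\ref{s:low}.

\section{Preliminaries}\label{s:pre}

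We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$ or $L^q(D)$, and $\lra\cdot\cdot$ for the $L^2$ product and the dualities which extend it. The constants $c,C,C_j>0$ depend only on $\Omega$, $\nu_i$, $\mu_i$, $\alpha$ and $\|f\|_\infty$. Any further dependence is shown by a subscript. Let
\begin{align*}
H_1&=\{v\in L^2(\Omega)^2:\ \nabla\cdot\ol v=0,\ \ol v\cdot n|_{\partial D}=0\},& H_2&=L^2(\Omega),\\
V_1&=\{v\in H^1(\Omega)^2:\ \nabla\cdot\ol v=0,\ v\cdot n|_{\Gamma_s}=0\},& V_2&=H^1(\Omega),
\end{align*}
and $H=H_1\times H_2$, $V=V_1\times V_2$. If $\alpha=0$, the elements of $H_2$ and $V_2$ are required to have mean zero, and those of $V_2'$ vanish on constants. The forms
\begin{align*}
a_1(v,u)&=\int_\Omega(\nu_1\nabla v:\nabla u+\mu_1v_z\cdot u_z),\\
a_2(\theta,\eta)&=\int_\Omega(\nu_2\nabla\theta\cdot\nabla\eta+\mu_2\theta_z\eta_z)+\mu_2\alpha\int_{\Gamma_u}\theta\eta
\end{align*}
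define norms $\|\cdot\|_{V_i}$ equivalent to the $H^1$ norm, and positive self-adjoint operators $A_i$ in $H_i$. We use the standard facts (see \cite{CT,J07,TZ}) that $D(A_1)$ consists of the $v\in V_1\cap H^2$ satisfying \eqref{e:bv}, that $\|v\|_{H^2}\le C\|A_1v\|_2$, and that $A_1=\Pi L_1$. Here $\Pi$ is the orthogonal projector onto $H_1$. By comparison with the Neumann Laplacian, the $j$-th eigenvalue of $\bA={\rm diag}(A_1,A_2)$ is at least $cj^{2/3}$.

Denote $\|\phi\|_{4,2}=\|(\ol{|\phi|^2})^{1/2}\|_{L^4(D)}$. Since $|\nabla(\ol{|\phi|^2})^{1/2}|\le(\ol{|\nabla\phi|^2})^{1/2}$, the Ladyzhenskaya inequality in $D$ gives
\begin{equation}\label{e:lady}
\|\phi\|_{4,2}\le C\|\phi\|_2^{1/2}\|\phi\|_{H^1}^{1/2}.
\end{equation}
As $|v|+|w(v)|\le C(\ol{|v|^2+|\nabla_3v|^2})^{1/2}$, we obtain the familiar anisotropic estimate
\begin{equation}\label{e:an}
\big\|(|v|+|w(v)|)\phi\big\|_2\le C\|v\|_{H^1}^{1/2}\|v\|_{H^2}^{1/2}\|\phi\|_{4,2}.
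\end{equation}

Let $P^\perp$ be the orthogonal projector of $L^2(D)^2$ onto $\nabla H^1(D)$. It is bounded in $L^4$, see \cite{FM}. By $H^2$ regularity for the Neumann problem,
\begin{equation}\label{e:neu}
\|P^\perp g\|_{H^1}\le C\|\nabla\cdot g\|_2\qquad\text{if }g\in H^1(D)^2,\ g\cdot n|_{\partial D}=0.
\end{equation}

\begin{lemm}\label{l:stokes}
If $v\in D(A_1)$, then $\|P^\perp\Delta\ol v\|_2\le C\|v\|_{H^1}$.
\end{lemm}
\begin{prf}
We have $\Delta\ol v=\nabla^\perp\sigma$ with $\sigma=\partial_1\ol v_2-\partial_2\ol v_1$. On $\partial D$, with $\tau=n^\perp$, \eqref{e:bv} gives $\sigma=\partial_n\ol v\cdot\tau-\partial_\tau\ol v\cdot n=\ol v\cdot\partial_\tau n$. Let $b$ be a smooth extension of $\partial_\tau n$ to $D$. Then $\sigma-\ol v\cdot b\in H^1_0(D)$, so $P^\perp\Delta\ol v=P^\perp\nabla^\perp(\ol v\cdot b)$.
\end{prf}

Our phase space is $X=X_0=V_1\times H_2\supset V$. We also need $X_1=D(A_1)\times V_2$ and $X_{-1}=H_1\times V_2'$. For $U=(v,\theta)$ put
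\[
|U|_s^2=\|A_1^{(1+s)/2}v\|_2^2+\kappa\|A_2^{s/2}\theta\|_2^2,\qquad s=-1,0,1.
\]
The product $(\cdot,\cdot)_X$ extends to a duality of $X_{-1}$ and $X_1$, and $(\bA U,U)_X=|U|_1^2$. Define
\[
\bL U=\big(\Pi(fv^\perp-\nabla I\theta),0\big),\qquad B(U,U^*)=\big(\Pi N(v,v^*),N(v,\theta^*)\big),
\]
where $\lra{N(v,\theta^*)}\phi=-\int\theta^*N(v,\phi)$ for $\phi\in V_2$. We fix the constant $\kappa$ so large that
\begin{equation}\label{e:L}
|\bL U|_{-1}\le\tfrac14|U|_1+C|U|_0.
\end{equation}
By \eqref{e:lady} and \eqref{e:an}, applied to $\nabla_3v^*$ and $\theta^*$,
\begin{equation}\label{e:B}
|B(U,U^*)|_{-1}\le C|U|_0^{1/2}|U|_1^{1/2}|U^*|_0^{1/2}|U^*|_1^{1/2}.
\end{equation}

\begin{defn}
Let $Q\in V_2'$. A {\em solution} of \eqref{e:v}--\eqref{e:bt} on $[0,T]$ is a function $U\in L^2(0,T;X_1)\cap H^1(0,T;X_{-1})\subset C([0,T];X)$ such that
\begin{equation}\label{e:U}
U_t+\bA U+\bL U+B(U,U)=(0,Q).
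\end{equation}
\end{defn}
The strong solutions of \cite{CT,J07,J15} are solutions in this sense.

We recall two general results. The first is due to Constantin, Foias and Temam \cite{CFT}; see \cite[Theorem V.3.3 and Lemma VI.2.2]{Te}.

\begin{thrm}\label{t:cft}
Let $\K$ be a compact subset of a Hilbert space, and let $S(t)$ be a semigroup with $S(t)\K=\K$. Suppose that each $S(t)$ is uniformly differentiable on $\K$, that the differentials are bounded for $t\le1$, and that they are the solution operators of $\xi_t=\mathcal L(t;U_0)\xi$, $U_0\in\K$. Suppose also that there are $a,b>0$ such that, for all $j\ge1$,
\[
q_j:=\limsup_{t\to\infty}\ \sup\ \frac1t\int_0^t\sum_{i=1}^j\big(\mathcal L(s;U_0)\phi_i(s),\phi_i(s)\big)\,ds\le-aj^{5/3}+b,
\]
the supremum being over $U_0\in\K$ and orthonormal families $\phi_1(s),\dots,\phi_j(s)$. Then $d_H(\K)\le d_F(\K)\le2+2(2b/a)^{3/5}$.
\end{thrm}

The second is the strongly unstable manifold theorem, see \cite{BV,CHT}.

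\begin{thrm}\label{t:um}
Let $S$ be a $C^1$ map of a Hilbert space with a fixed point $U_*$. Suppose that $S'(U_*)$ is compact and has $m$ eigenvalues of modulus greater than $1$, counted with algebraic multiplicity. Then there is an $m$-dimensional Lipschitz manifold through $U_*$, each point of which has a backward orbit converging to $U_*$.
\end{thrm}

\section{A Bound for the Velocity which is Exponential in its $L^2$ Norm}\label{s:v}

In this section $0<T\le2$, and $v\in L^2(0,T;D(A_1))\cap H^1(0,T;H_1)$ solves
\begin{equation}\label{e:vF}
v_t+L_1v+N(v,v)+\nabla p=F,\qquad p=p(x,t).
\end{equation}
The numbers $1\le R\le K$ are such that
\begin{equation}\label{e:RK}
\begin{gathered}
\sup_{[0,T]}\|v\|_2^2+\int_0^T\|v\|_{H^1}^2dt\le R^2,\\
\|v(0)\|_{H^1}^2+\int_0^T\big(\|F\|_2^2+\|F_z\|_2^2\big)dt\le K^2.
\end{gathered}
\end{equation}

\begin{thrm}\label{t:v}
For $0\le t\le T$,
\[
t^2\|v(t)\|_{H^1}^2+\int_0^ts^2\|v\|_{H^2}^2\,ds\le K^{140}e^{CR}.
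\]
Moreover, $\sup_{[0,T]}\|v\|_{H^1}^2+\int_0^T\|v\|_{H^2}^2dt$ is bounded in terms of $K$.
\end{thrm}

The theorem is the combination of Lemmas~\ref{l:level} and~\ref{l:poly} below. We first eliminate the pressure. Since $\ol{N(v,v)}=\nabla\cdot\ol{v\otimes v}$, averaging \eqref{e:vF} and applying $P^\perp$ gives $\nabla p=P^\perp(\ol F+\nu_1\Delta\ol v-\nabla\cdot\ol{v\otimes v})$. By Lemma~\ref{l:stokes},
\begin{equation}\label{e:vF1}
v_t+L_1v+N(v,v)=P^\perp\nabla\cdot\ol{v\otimes v}+F_1,\qquad\int_0^T\|F_1\|_2^2dt\le CK^2.
\end{equation}
For $\lambda>0$ we measure the part of $v$ above the level $\lambda$ by
\[
\rho_\lambda=\Big(\ol{(|v|-\lambda)_+^2}\Big)^{1/2},\qquad d_\lambda=\Big(\ol{|\nabla v|^2\mathbf 1_{\{|v|>\lambda\}}}\Big)^{1/2},
\]
\[
E(\lambda)^2=\sup_{[0,T]}\|(|v|-\lambda)_+\|_2^2+\int_0^T\!\!\int_{\{|v|>\lambda\}}|\nabla_3v|^2.
\]
The function $E$ is non-increasing and $E\le R$. We have $|\nabla\rho_\lambda|\le d_\lambda$, and therefore
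\begin{equation}\label{e:rho}
\int_0^T\|\rho_\lambda\|_4^4dt\le C\sup_{[0,T]}\|\rho_\lambda\|_2^2\;E(\lambda)^2\le CE(\lambda)^4.
\end{equation}

\begin{lemm}\label{l:level}
There is a constant $C_1\ge1$ such that $\Lambda=K^2e^{C_1R}$ satisfies
\begin{equation}\label{e:level}
\int_0^T\|\rho_\Lambda\|_4^4\,dt\le C_1.
\end{equation}
\end{lemm}

\begin{prf}
In Steps 1--3 we show that, for some $C_0\ge1$,
\begin{equation}\label{e:rec}
E(2R^3e^\ell\lambda)^2\le C_0\Big(1+\frac{E(\lambda)^3}\ell\Big)\qquad\text{for all }\lambda\ge K^2,\ \ell\ge1.
\end{equation}

\step1 {\em The truncated energy.} Put $m=2R^3\lambda$, $\rho=\rho_\lambda$ and
\[
\chi(s)=\min\Big\{1,\frac1\ell\log_+\frac sm\Big\},\qquad\Phi(s)=\int_0^s\chi(\tau)\tau\,d\tau,\qquad\phi=\chi(|v|)v.
\]
Then $\chi=1$ on $[me^\ell,\infty)$ and $\frac12(s-me^\ell)_+^2\le\Phi(s)\le s^4/m^2$. Multiply \eqref{e:vF1} by $\phi$. The transport term integrates to zero. There are no boundary terms, since on $\Gamma_s$ the vector $\partial_nv$ is normal and $\phi$ is tangential. As $\chi'\ge0$,
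\[
\dert\int_\Omega\Phi(|v|)+c\int_\Omega\chi(|v|)|\nabla_3v|^2\le\lra{F_1}\phi+h\int_D(\nabla\cdot\ol{v\otimes v})\cdot P^\perp\ol\phi.
\]
Initially $\int\Phi(|v|)\le CK^4m^{-2}\le C$. Next, $|\phi|\le m^{-2/3}|v|^{5/3}$, and $\int_0^T\|v\|_{10/3}^{10/3}\le CR^{10/3}$ by interpolation. Thus $\int_0^T|\lra{F_1}\phi|\le CKm^{-2/3}R^{5/3}\le C$. It follows that
\begin{equation}\label{e:flux}
E(me^\ell)^2\le C+C\int_0^T\Big|\int_D(\nabla\cdot\ol{v\otimes v})\cdot P^\perp\ol\phi\Big|\,dt.
\end{equation}

\step2 {\em The pressure due to small velocities.} Write
\[
v\otimes v=v^\flat\otimes v^\flat+M,\qquad v^\flat=\min\{1,2\lambda/|v|\}\,v.
\]
Where $|v|>2\lambda$ we have $|v|\le2(|v|-\lambda)$. Hence
\begin{equation}\label{e:tail}
\ol{|v|^2\mathbf 1_{\{|v|>2\lambda\}}}\le4\rho^2.
\end{equation}
In particular $|\ol\phi|\le4\rho^2/m$. Also $|\nabla(v^\flat\otimes v^\flat)|\le C\lambda|\nabla v|$. By \eqref{e:rho}, the contribution of $v^\flat\otimes v^\flat$ to \eqref{e:flux} is at most
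\[
\frac{C\lambda}m\int_0^T\|\nabla v\|_2\|\rho\|_4^2\,dt\le\frac{C\lambda R^3}m\le C.
\]

\step3 {\em The pressure due to large velocities.} The matrix $M$ equals $(1-4\lambda^2|v|^{-2})_+v\otimes v$. By \eqref{e:tail} and \eqref{e:bv},
\[
|\ol M|\le4\rho^2,\qquad|\nabla\ol M|\le C\rho\,d_\lambda,\qquad\ol Mn|_{\partial D}=0.
\]
We split $\ol\phi=g_1+g_2$, where
\[
g_1=\chi(\rho)\,\ol v,\qquad g_2=\ol{(\chi(|v|)-\chi(\rho))\,v}.
\]
The first field has small divergence and the second is small. Indeed, $\chi'(\rho)\le(\ell\rho)^{-1}$, and $|\ol v|\le\lambda+\rho\le2\rho$ where $\rho\ge m$. So $g_1\in H^1(D)^2$, $g_1\cdot n=0$ on $\partial D$, and
\[
|\nabla\cdot g_1|=|\chi'(\rho)\nabla\rho\cdot\ol v|\le2d_\lambda/\ell.
\]
Integrating by parts and using \eqref{e:neu}, we find
\[
\Big|\int_D(\nabla\cdot\ol M)\cdot P^\perp g_1\Big|=\Big|\int_D\ol M:\nabla P^\perp g_1\Big|\le\frac C\ell\|\rho\|_4^2\|d_\lambda\|_2.
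\]

Where $\rho=0$ we have $g_2=0$. Where $\rho>0$ we use $|\chi(s)-\chi(\rho)|\le\ell^{-1}|\log(s/\rho)|$. If $s\le\rho$, then $s\log(\rho/s)\le\rho$. If $s>\rho$, then $s\log(s/\rho)\le s^2/\rho$, and $\chi(s)=\chi(\rho)$ unless $s>m$. Hence \eqref{e:tail} gives $|g_2|\le5\rho/\ell$, and
\[
\Big|\int_D(\nabla\cdot\ol M)\cdot P^\perp g_2\Big|\le C\|\rho\,d_\lambda\|_{4/3}\|g_2\|_4\le\frac C\ell\|\rho\|_4^2\|d_\lambda\|_2.
\]
By \eqref{e:rho}, $\int_0^T\|\rho\|_4^2\|d_\lambda\|_2\,dt\le CE(\lambda)^3$. This proves \eqref{e:rec}.

\step4 {\em Iteration.} Let $e_j=2^{-j}R$, and let $J\ge0$ be the first index with $e_J^2<8C_0$. Then $J\le\log_2R$. Put $\lambda_0=K^2$ and, for $j<J$,
\[
\ell_j=8C_0e_j,\qquad\lambda_{j+1}=2R^3e^{\ell_j}\lambda_j.
\]
We have $E(\lambda_0)\le e_0$. If $j<J$ and $E(\lambda_j)\le e_j$, then \eqref{e:rec} gives $E(\lambda_{j+1})^2\le C_0+e_j^2/8\le e_{j+1}^2$. Thus $E(\lambda_J)^2\le8C_0$, while
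\[
\log(\lambda_J/K^2)\le16C_0R+(\log_2R)\log(2R^3)\le CR.
\]
Now \eqref{e:level} follows from \eqref{e:rho} and the monotonicity of $E$.
\end{prf}

The remaining estimates lose only powers of $\Lambda$. The $L^4$ estimate of $v$ is modelled on \cite{CLT}. The use of the $L^4$ norm of $v_z$ to avoid a further exponential is taken from \cite{Ka}.

\begin{lemm}\label{l:poly}
Let $\Lambda\ge K$ be any number satisfying \eqref{e:level}. Then, for $0\le t\le T$,
\begin{align}
t^2\|v(t)\|_{H^1}^2+\int_0^ts^2\|v\|_{H^2}^2\,ds&\le C\Lambda^{70},\label{e:pol}\\
\|v(t)\|_{H^1}^2+\int_0^t\|v\|_{H^2}^2\,ds&\le\exp(C\Lambda^{36}).\label{e:crude}
\end{align}
\end{lemm}

\begin{prf}
\step1 {\em $v$ in $L^4$.} Let $Y=\|v\|_4^4$ and $Z=\||v|\nabla_3v\|_2^2$. Multiplying \eqref{e:vF1} by $|v|^2v$ gives
\[
Y'+cZ\le C\|F_1\|_2\|v\|_6^3+CZ^{1/2}\big\|\ol{|v|^3}\big\|_2.
\]
We have $\ol{|v|^3}\le(\Lambda+\rho_\Lambda)(\ol{|v|^4})^{1/2}$. By \eqref{e:lady} applied to $|v|^2$,
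\[
\big\|\ol{|v|^3}\big\|_2\le C\Lambda Y^{1/2}+C\|\rho_\Lambda\|_4Y^{1/4}(Y+Z)^{1/4}.
\]
Also $\|v\|_6^3=\||v|^2\|_3^{3/2}\le CY^{3/8}(Y+Z)^{3/8}$, so for every $\varepsilon>0$
\begin{equation}\label{e:force}
\|F_1\|_2\|v\|_6^3\le\varepsilon Z+C_\varepsilon Y+C\|F_1\|_2^2Y^{1/2}.
\end{equation}
By Young's inequality, $y=(1+Y)^{1/2}$ satisfies
\[
y'\le C\|\rho_\Lambda\|_4^4\,y+C\big(\Lambda^2y+\|F_1\|_2^2\big).
\]
Since $\int_0^Ty\le CR^2$, we may treat the bracket as a source. The Gronwall lemma and \eqref{e:level} give $y\le C(K^2+\Lambda^2R^2)$. Hence $\|v\|_4\le C\Lambda^2$ on $[0,T]$.

\step2 {\em $\omega=v_z$ in $L^2$ and $L^4$.} Let $\mathcal W$ be the space of $\psi\in H^1(\Omega)^2$ with $\psi=0$ on $\Gamma_u\cup\Gamma_b$ and $\psi\cdot n=0$ on $\Gamma_s$. Then $\omega\in L^2(0,T;\mathcal W)\cap H^1(0,T;\mathcal W')$. Multiplying \eqref{e:vF} by $-\psi_z$ removes the pressure and gives
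\[
\lra{\omega_t}\psi+a_1(\omega,\psi)+\lra{N(v,\omega)+(\omega\cdot\nabla)v-(\nabla\cdot v)\omega}\psi=\lra{F_z}\psi,\qquad\psi\in\mathcal W.
\]
Take $\psi=|\omega|^{q-2}\omega$ with $q=2$ or $4$, and now let $Y=\|\omega\|_q^q$ and $Z=\||\omega|^{q/2-1}\nabla_3\omega\|_2^2$. To be precise, for $q=4$ we take $\psi=\min\{|\omega|,j\}^2\omega$. The estimates below then hold uniformly in $j$, with $\min\{|\omega|,j\}|\omega|$ in place of $|\omega|^2$, and we let $j\to\infty$ at the end.

The transport term vanishes. After a horizontal integration by parts, the other two nonlinear terms are bounded by
\[
C\|v\|_4\big\||\omega|^{q/2}\big\|_4Z^{1/2}\le C\Lambda^2Y^{1/8}(Y+Z)^{7/8}\le\varepsilon Z+C_\varepsilon\Lambda^{16}Y.
\]
For $q=2$ this gives $Y'+cZ\le C\Lambda^{16}Y+C\|F_z\|_2^2$. Since $\int_0^TY\le R^2$,
\begin{equation}\label{e:om2}
\sup_{[0,T]}\|\omega\|_2^2+\int_0^T\|\omega\|_{H^1}^2dt\le C\Lambda^{18}.
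\end{equation}
For $q=4$ we estimate the force as in \eqref{e:force}. Then $y=(1+Y)^{1/2}$ satisfies $(ty)'\le C\Lambda^{16}y+C\|F_z\|_2^2$, and $\int_0^Ty\le C\Lambda^{18}$ by \eqref{e:om2}. Therefore
\begin{equation}\label{e:om4}
t\|\omega(t)\|_4^2\le C\Lambda^{34}.
\end{equation}

\step3 {\em $v$ in $H^1$.} Multiply \eqref{e:vF} by $A_1v$. Use \eqref{e:an} for $w(v)\omega$, and $\|(v\cdot\nabla)v\|_2\le C\Lambda^2\|v\|_{H^1}^{1/4}\|v\|_{H^2}^{3/4}$. This yields
\[
\dert\|v\|_{V_1}^2+\|A_1v\|_2^2\le C\|F\|_2^2+C\big(\Lambda^{16}+\|\omega\|_{4,2}^4\big)\|v\|_{V_1}^2.
\]
By \eqref{e:lady} and \eqref{e:om2}, $\int_0^T\|\omega\|_{4,2}^4\le C\Lambda^{36}$, so the Gronwall lemma gives \eqref{e:crude}. By \eqref{e:om4}, $t^2\|\omega\|_{4,2}^4\le C\Lambda^{68}$. Multiplying by $t^2$, integrating and using $\int_0^T\|v\|_{V_1}^2\le CR^2$, we get \eqref{e:pol}.
\end{prf}

\section{The Global Attractor for Heat Sources in $V_2'$}\label{s:a}

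From now on $G=1+\|Q\|_{V_2'}$.

\begin{thrm}\label{t:a}
Suppose $Q\in V_2'$ and $\alpha\ge0$.
\begin{enumerate}
\item For each $U_0\in X$ there is a unique global solution $U(t)=S(t)U_0$. For $t>0$ the map $S(t)$ is compact and of class $C^1$ in $X$. It is uniformly differentiable on bounded sets.
\item There is a set $\A$, compact in $V$ and bounded in $X_1$, which satisfies $S(t)\A=\A$ and attracts every bounded subset of $X$ in the norm of $V$. Moreover,
\begin{equation}\label{e:hol}
\|U-U^*\|_V^2\le C_Q|U-U^*|_0,\qquad U,U^*\in\A.
\end{equation}
\item Every trajectory in $\A$ satisfies
\begin{equation}\label{e:abs}
|U(t)|_0^2+\int_t^{t+1}|U|_1^2\,ds\le e^{C\sqrt G}.
\end{equation}
\end{enumerate}
\end{thrm}

\begin{prf}
\step1 {\em Local solutions.} Given $U^1,U^2\in L^\infty(0,T;X)\cap L^2(0,T;X_1)$, put
\[
\mathcal LW=-\bA W-\bL W-B(U^1,W)-B(W,U^2),\qquad g=1+\sum_{i=1}^2|U^i|_0^2|U^i|_1^2.
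\]
By \eqref{e:L}, \eqref{e:B} and Young's inequality,
\begin{equation}\label{e:form}
(\mathcal LW,W)_X\le-\tfrac58|W|_1^2+Cg|W|_0^2.
\end{equation}
So, for $\mathbf f\in L^2(0,T;X_{-1})$, the linear problem $W_t=\mathcal LW+\mathbf f$ with data in $X$ is uniquely solvable, and
\begin{equation}\label{e:lin}
\dert|W|_0^2+|W|_1^2\le Cg|W|_0^2+C|\mathbf f|_{-1}^2.
\end{equation}
The difference of two solutions $U^1,U^2$ of \eqref{e:U} solves this problem with $\mathbf f=0$. This gives uniqueness.

Let $U^0$ solve \eqref{e:U} with the term $B$ omitted and $U^0(0)=U_0$. Choose $T\le1$ so that $\int_0^T|U^0|_0^2|U^0|_1^2$ is small. By \eqref{e:B} and \eqref{e:lin}, the Picard iteration for $U-U^0$ is then a contraction on a small ball of $C([0,T];X)\cap L^2(0,T;X_1)$. So a local solution exists. If it is bounded in $L^\infty(0,T^*;X)\cap L^2(0,T^*;X_1)$, then $U_t\in L^2(0,T^*;X_{-1})$. Hence $U(t)$ has a limit in $X$ at $T^*$, and $U$ can be continued.

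\step2 {\em Energy estimates.} Multiplying \eqref{e:t} by $\theta$ gives
\begin{equation}\label{e:th}
\dert\|\theta\|_2^2+\|\theta\|_{V_2}^2\le G^2.
\end{equation}
Integration by parts in $x$ and $z$ shows that
\begin{equation}\label{e:sym}
\lra{\nabla I\theta}v=-\lra\theta{w(v)},\qquad(v,\theta)\in V.
\end{equation}
Multiply \eqref{e:v} by $v$ and \eqref{e:t} by $\tilde z=z+h/2\in V_2$, and add. By \eqref{e:sym} the two buoyancy terms cancel. Thus $\mathcal E=\frac12\|v\|_2^2+\int\tilde z\theta$ satisfies
\[
\mathcal E'+\|v\|_{V_1}^2=\lra Q{\tilde z}-a_2(\theta,\tilde z).
\]
By the Poincar\'e inequality,
\begin{equation}\label{e:en}
\mathcal E'+c\,\mathcal E+\tfrac12\|v\|_{V_1}^2\le C\big(G+\|\theta\|_{V_2}\big).
\end{equation}
The velocity solves \eqref{e:vF} with $F=\nabla I\theta-fv^\perp$ and $F_z=\nabla\theta-fv_z^\perp$. By \eqref{e:th}, \eqref{e:en} and the second part of Theorem~\ref{t:v}, applied on successive intervals, $U$ is bounded in $L^\infty(0,T;X)\cap L^2(0,T;X_1)$ in terms of $|U_0|_0$, $G$ and $T$. Hence it is global.

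\step3 {\em The absorbing set.} Let $U_0$ lie in a bounded set $\B\subset X$. For large $t$, uniformly on $\B$, \eqref{e:th} gives
\begin{equation}\label{e:abs1}
\|\theta(t)\|_2^2+\int_t^{t+2}\|\theta\|_{V_2}^2\,ds\le CG^2.
\end{equation}
Then $|\int\tilde z\theta|\le CG$, and the right-hand side of \eqref{e:en} has integral at most $CG$ over unit intervals. So, for all $t$ beyond some $t_\B$,
\begin{equation}\label{e:abs2}
\|v(t)\|_2^2+\int_t^{t+2}\|v\|_{H^1}^2\,ds\le CG.
\end{equation}
For $t\ge t_\B+1$ choose $t_0\in[t-1,t-\frac12]$ with $\|v(t_0)\|_{H^1}^2\le CG$. On $[t_0,t_0+2]$, \eqref{e:RK} holds with
\begin{equation}\label{e:RKG}
R=C\sqrt G,\qquad K=CG.
\end{equation}
Theorem~\ref{t:v} and \eqref{e:abs1} now give \eqref{e:abs} for $t\ge t_\B+1$.

\step4 {\em Differentiability.} Let $U_0,U_0+\xi_0\in\B$, $U=S(\cdot)U_0$ and $W=S(\cdot)(U_0+\xi_0)-U$. By \eqref{e:lin} and Step 2,
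\[
\sup_{[0,T]}|W|_0^2+\int_0^T|W|_1^2\,dt\le C_{\B,T,Q}|\xi_0|_0^2.
\]
Take $U^1=U^2=U$ in $\mathcal L$, and let $\xi_t=\mathcal L\xi$, $\xi(0)=\xi_0$. Then $W-\xi$ solves the linear problem with zero data and $\mathbf f=-B(W,W)$. By \eqref{e:B} and \eqref{e:lin},
\[
|W(t)-\xi(t)|_0\le C_{\B,T,Q}|\xi_0|_0^2,\qquad t\le T.
\]
So $S(t)$ is uniformly differentiable on bounded sets. Since the remainder is uniformly quadratic, the differential is locally Lipschitz.

\step5 {\em Smoothing.} Let $W=(U(\cdot+\tau)-U)/\tau$ with $0<\tau\le1$. Then \eqref{e:lin} holds with $\mathbf f=0$. Also $2t|W|_0^2\le\frac12t^2|W|_1^2+2|W|_{-1}^2$, so
\[
\dert\big(t^2|W|_0^2\big)+\tfrac12t^2|W|_1^2\le Cg\,t^2|W|_0^2+2|W|_{-1}^2.
\]
Here $\int_0^T|W|_{-1}^2\le\int_0^{T+1}|U_t|_{-1}^2$. Letting $\tau\to0$, we find that $tU_t$ is bounded in $L^\infty(0,T;X)\cap L^2(0,T;X_1)$, uniformly for $U_0\in\B$. It follows that $U\in C((0,\infty);X_1)$, that $U_t\in C((0,\infty);X_{-1})$, and that
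\begin{equation}\label{e:smooth}
|U(t)|_1+|U_t(t)|_0\le C_{\B,t,Q}\qquad\text{for every }t>0.
\end{equation}
The embedding $X_1\subset X$ is compact, so $S(t)$ is compact. With Step 3, the standard existence theorem \cite[Theorem I.1.1]{Te} gives a global attractor $\A$ in $X$. By invariance, $\A$ is bounded in $X_1$, and \eqref{e:abs}, \eqref{e:abs1} and \eqref{e:abs2} hold on it at all times.

\step6 {\em Passage to $V$.} Let $U,U^*\in S(1)\B$ and $(u,\eta)=U-U^*$. Subtract the two temperature equations at time $1$ and multiply by $\eta$. Since $\lra{N(v,\eta)}\eta=0$, \eqref{e:an} and \eqref{e:smooth} give
\[
\|\eta\|_{V_2}^2=-\lra{\eta_t}\eta+\int\theta^*N(u,\eta)\le C_{\B,Q}\big(\|\eta\|_2+\|u\|_{H^1}^{1/2}\|\eta\|_{V_2}\big).
\]
Hence $\|U-U^*\|_V^2\le C_{\B,Q}|U-U^*|_0$ on $S(1)\B$. Take for $\B$ a bounded absorbing set containing $\A$. This gives \eqref{e:hol}, and with it the compactness and the attraction in $V$.
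\end{prf}

If $Q\in L^2$, then $\A$ is the attractor of \cite{J07}, because each of the two sets is invariant, bounded in $V$, and attracted by the other.

\begin{rmrk}\label{r:nec}
The condition $Q\in V_2'$ is necessary. Let $Q$ be any linear functional on $C^\infty(\ol\Omega)$. Suppose that a single $U\in C([0,T];X)\cap L^2(0,T;X_1)$ satisfies \eqref{e:t} and \eqref{e:bt} weakly. Then
\[
T\lra Q\phi=\lra{\theta(T)-\theta(0)}\phi+\int_0^T\Big(a_2(\theta,\phi)-\int\theta N(v,\phi)\Big)dt.
\]
By \eqref{e:an}, the right-hand side is bounded by a multiple of $\|\phi\|_{H^1}$.
\end{rmrk}

\section{Dimensions of the Global Attractor}\label{s:dim}

We can now prove the main result. All dimensions are measured in $V$ unless we say otherwise.

\begin{thrm}\label{t:main}
Suppose $Q\in V_2'$ and $\alpha\ge0$. Then
\[
d_H(\A)\le d_F(\A)\le\exp\Big(C\big(1+\|Q\|_{V_2'}\big)^{1/2}\Big),
\]
where $C$ depends only on $\Omega$, $\nu_i$, $\mu_i$, $\alpha$ and $\|f\|_\infty$.
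\end{thrm}

\begin{prf}
Let $\K\subset\A$ be compact with $S(t)\K=\K$, and put
\[
g_*=1+\sup_{U_0\in\K}\int_0^1|S(t)U_0|_0^2\,|S(t)U_0|_1^2\,dt.
\]
We apply Theorem~\ref{t:cft} in $X$; its differentiability hypotheses were checked in Step 4 above. If $\phi_1,\dots,\phi_j\in X_1$ are orthonormal in $X$, then $\sum|\phi_i|_1^2$ is at least the sum of the first $j$ eigenvalues of $\bA$, hence at least $cj^{5/3}$. By \eqref{e:form},
\[
q_j\le-cj^{5/3}+Cg_*j\le-\frac c2j^{5/3}+Cg_*^{5/2}.
\]
So the fractal dimension of $\K$ in $X$ is at most $Cg_*^{3/2}$. By \eqref{e:hol}, passing from $X$ to $V$ at most doubles it. Thus
\begin{equation}\label{e:dim}
d_F(\K)\le Cg_*^{3/2}.
\end{equation}
For $\K=\A$, \eqref{e:abs} gives $g_*\le e^{C\sqrt G}$.
\end{prf}

The only exponential in this argument comes from Lemma~\ref{l:level}. The next result makes this precise.

\begin{thrm}\label{t:poly}
Let $2<q\le6$. Let $\K\subset\A$ be compact and invariant, and suppose that $\|v\|_q\le M_q$ on $\K$. Then $d_F(\K)\le C_q(G+M_q)^{k}$, where $k$ depends only on $q$.
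\end{thrm}

\begin{prf}
On $\K$ we have $\|\rho_\Lambda\|_2^2\le C\Lambda^{2-q}M_q^q$. By \eqref{e:rho} and \eqref{e:RKG}, condition \eqref{e:level} holds with $\Lambda=C_q\big(G+(GM_q^q)^{1/(q-2)}\big)$. Use Lemma~\ref{l:poly} in place of Theorem~\ref{t:v} in Step 3 of the proof of Theorem~\ref{t:a}. This gives $g_*\le C\Lambda^{140}$, and we conclude by \eqref{e:dim}.
\end{prf}

\section{A Lower Bound}\label{s:low}

\begin{thrm}\label{t:low}
There is a function $Q_1=Q_1(z)\in C_c^\infty(-h,0)$ of mean zero such that the attractor for $Q=rQ_1$ satisfies $d_H(\A)\ge cr$ for all sufficiently large $r$.
\end{thrm}

Following the method of Babin and Vishik \cite{BV}, we count the unstable directions of a stationary solution. Rotation and the variable stratification make the linearized operator non-self-adjoint. We deal with this by a variant of an inequality of Kahan \cite{Kah}, in which $\|\cdot\|_\HS$ is the Hilbert--Schmidt norm.

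\begin{lemm}\label{l:kahan}
Let $0<b_0<b_1$. Let $\cR_0$ be a compact, positive, self-adjoint operator in a separable complex Hilbert space, with at least $m_0$ eigenvalues in $[b_1,\infty)$. Let $\cR-\cR_0$ be Hilbert--Schmidt. Then the number $m$ of eigenvalues of $\cR$ with real part at least $b_0$, counted with algebraic multiplicity, satisfies
\[
m\ge m_0-2(b_1-b_0)^{-2}\|\cR-\cR_0\|_\HS^2.
\]
\end{lemm}

\begin{prf}
In finite dimension, choose an orthonormal basis in which $\cR$ is upper triangular, and let $\mathcal D$ be the real part of its diagonal. The Hermitian matrix $\cR_0-\mathcal D$ agrees with $\cR_0-\cR$ below the diagonal, and with its real part on the diagonal. Hence $\|\cR_0-\mathcal D\|_\HS^2\le2\|\cR-\cR_0\|_\HS^2$. On a subspace of dimension at least $m_0-m$, the form of $\cR_0-\mathcal D$ is at least $b_1-b_0$. This gives the claim.

In general, compress both operators to the span of the first $j$ eigenvectors of $\cR_0$. The compressions of $\cR$ converge to $\cR$ in norm as $j\to\infty$, so its nonzero eigenvalues are the limits of theirs, with multiplicity.
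\end{prf}

\begin{prf}[Proof of Theorem~\ref{t:low}]
\step1 {\em The linearized operator.} Take $\gamma\in C_c^\infty(-h,0)$ with $0\le\gamma\le1$ and $\|1-\gamma\|_{L^2(-h,0)}\le\delta$. The number $\delta$ is fixed in Step 4, and the constants $c,C$ do not depend on $\gamma$. Let $\Theta'=\gamma$, with $\Theta(0)=0$ if $\alpha>0$ and $\ol\Theta=0$ if $\alpha=0$. Put $Q_1=-\mu_2\gamma'$. Then $U_*=(0,r\Theta)$ is a stationary solution for $Q=rQ_1$.

Write a perturbation of $U_*$ as $(u,\sqrt r\,\zeta)$. The linearized equation for $\xi=(u,\zeta)$ is $\xi_t=\bT\xi$, where
\[
\bT=\bT_0+\sqrt r\,\mathbf E+\mathbf J,\qquad\bT_0=-\bA+\sqrt r\,\mathbf C,
\]
\[
\mathbf C\xi=(\Pi\nabla I\zeta,-w(u)),\qquad\mathbf E\xi=(0,(1-\gamma)w(u)),\qquad\mathbf J\xi=(-\Pi fu^\perp,0).
\]
We consider these operators in the complexification of $H$, with the $L^2$ norm. For $\alpha=0$, note that $w(u)$ has zero mean on each horizontal plane. The operator $\mathbf J$ is bounded, and $\|\mathbf C\xi\|_2+\|\mathbf E\xi\|_2\le C\|\bA^{1/2}\xi\|_2$. By \eqref{e:sym}, $\mathbf C$ is symmetric. So $\bT_0$ is self-adjoint on $D(\bA)$, with compact resolvent.

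\step2 {\em The spectrum of $\bT_0$.} Fix a nonzero real $\phi_0$ of mean zero, smooth and compactly supported in the unit disc. For large $k$, the domain $D$ contains $ck^2$ disjoint discs of radius $1/k$, with centres $x_j$. Put
\[
\phi_j=k\phi_0(k(x-x_j)),\qquad s(z)=\sin(\pi z/h),\qquad\xi_j=(k^{-1}s'\nabla\phi_j,\,-s\phi_j)\in V.
\]
The vertical velocity of $\xi_j$ is $-k^{-1}s\Delta\phi_j$. Hence $\|\xi_j\|_2$ is a constant, and
\[
\|\bA^{1/2}\xi_j\|_2^2\le Ck^2,\qquad\lra{\mathbf C\xi_j}{\xi_j}=2k^{-1}\int s^2|\nabla\phi_j|^2=ck.
\]
The three forms are diagonal on the span of the $\xi_j$. Take $k=\varepsilon\sqrt r$ with a small constant $\varepsilon$. By the min-max principle, for large $r$ the operator $\bT_0$ has at least $c_1r$ eigenvalues in $[c_2r,\infty)$, with constants $c_1,c_2>0$.

\step3 {\em Comparison of resolvents.} Let $r\ge1$ and $a=C_2r$. If $C_2$ is large, then for every $a'\ge a$ the operators $(\bT+\bA)(a'+\bA)^{-1}$ and $(\bT_0+\bA)(a'+\bA)^{-1}$ have norm at most $\frac12$. So $\cR_0=(a-\bT_0)^{-1}$ is positive, $\cR=(a-\bT)^{-1}$ exists, and
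\[
\cR=(a+\bA)^{-1}\mathcal M,\qquad\cR_0=\mathcal M_0(a+\bA)^{-1},\qquad\|\mathcal M\|,\ \|\mathcal M_0\|\le2.
\]
By the resolvent identity,
\[
\|\cR-\cR_0\|_\HS\le4\big\|(a+\bA)^{-1}(\sqrt r\,\mathbf E+\mathbf J)(a+\bA)^{-1}\big\|_\HS.
\]
Since $\|(a+\bA)^{-1}\|_\HS^2\le\sum_j(a+cj^{2/3})^{-2}\le Ca^{-1/2}$, the term with $\mathbf J$ is at most $Cr^{-5/4}$.

For the term with $\mathbf E$, note first that $\|\nabla\cdot(a+A_1)^{-1}\|\le Ca^{-1/2}$. The eigenfunctions of $A_2$ are products of a Neumann eigenfunction of $-\Delta$ in $D$, with eigenvalue $\sigma_i\ge c(i-1)$, and a function of $z$. The corresponding eigenvalue of $A_2$ is at least $\nu_2\sigma_i$. The operator $(1-\gamma)I$ has Hilbert--Schmidt norm at most $h^{1/2}\delta$ in $L^2(-h,0)$. Therefore, in $L^2(\Omega)$,
\[
\|(a+A_2)^{-1}(1-\gamma)I\|_\HS^2\le h\delta^2\sum_{i\ge1}(a+\nu_2\sigma_i)^{-2}\le C\delta^2a^{-1}.
\]
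Altogether,
\[
\|\cR-\cR_0\|_\HS^2\le C\big(\delta^2r^{-1}+r^{-5/2}\big).
\]

\step4 {\em Conclusion.} Apply Lemma~\ref{l:kahan} with $b_1=(a-c_2r)^{-1}$ and $b_0=(a-c_2r/2)^{-1}$. Since $b_1-b_0\ge c/r$,
\[
m\ge c_1r-C\big(\delta^2r+r^{-1/2}\big)\ge c_1r/2
\]
if $\delta$ is fixed small enough and $r$ is large. Each of these $m$ eigenvalues has the form $(a-\lambda)^{-1}$, where $\lambda$ is an eigenvalue of $\bT$ and $|a-\lambda|\le a-c_2r/2$. In particular ${\rm Re}\,\lambda>0$.

The generalized eigenvectors lie in $D(\bA)\subset X$. So the differential of $S(1)$ at $U_*$ has at least $m$ eigenvalues outside the closed unit disc. It is compact, being the differential of a compact map. The points of the manifold given by Theorem~\ref{t:um} lie on bounded complete orbits, hence in $\A$. Thus $\A$ has Hausdorff dimension at least $m$ in $X$, and therefore also in $V$.
\end{prf}

\end{document}
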